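# A one-page proof that uniform stability fails for higher-degree harmonic maps from $\mathbb R^2$ to $\mathbb S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Sun and Wei proved that the energy defect of a degree 2 map $\mathbb R^2\to\mathbb S^2$ does not linearly control its squared $\dot H^1$-distance to the rational maps. We give a one-page proof of a stronger statement in every degree $d\ge2$. The example is a rational map composed with a slowly varying rotation of the target. Its distance to all rational maps of degree $d$ is bounded below at once, by integrating the Cauchy–Riemann equation. We also give a short, self-contained proof of the companion local stability theorem.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C\subset\widehat{\mathbb C}$. For a map $u:\mathbb R^2\to\mathbb S^2\subset\mathbb R^3$ of finite energy, put
$$
\mathcal E(u)=\frac12\int|\nabla u|^2,\qquad \deg u=\frac1{4\pi}\int u_x\cdot(u\times u_y),\qquad \delta(u)=\mathcal E(u)-4\pi|\deg u| .
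$$
Such maps are the elements of $H^1(\widehat{\mathbb C};\mathbb S^2)$. Their degree is an integer, and for smooth maps it is the Brouwer degree [4].

Let $\mathcal S(z)=(2z,|z|^2-1)/(1+|z|^2)$ be the inverse stereographic projection. For $d\ge1$, let $V_d\cong\mathbb C^{2d+2}$ be the space of pairs of polynomials of degree at most $d$. Let $\mathcal A_d\subset V_d$ be the open set of coprime pairs $P=(p,q)$ with $\max(\deg p,\deg q)=d$. The harmonic maps of degree $d$ are the *rational maps* $\Phi_P=\mathcal S(p/q)$ with $P\in\mathcal A_d$. Negative degrees reduce to positive ones by $z\mapsto\bar z$.

**Theorem 1 (failure of uniform stability).** *For every $d\ge2$ and $\varepsilon>0$ there is a smooth map $u:\widehat{\mathbb C}\to\mathbb S^2$ of degree $d$ such that*
$$
\delta(u)<\varepsilon\qquad\text{and}\qquad\int|\nabla(u-\Phi_P)|^2>\frac14\quad\text{for every }P\in\mathcal A_d .
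$$

Given $M>0$, take $d=2$ and $\varepsilon=1/(4M)$. This gives the main theorem of Deng, Sun and Wei [6, Theorem 1.5]: there is a map $u$ of degree 2 with
$$
\int|\nabla(u-\mathcal S(p/q))|^2>M\,(\mathcal E(u)-8\pi)\qquad\text{for all }(p,q)\in\mathcal A_2 .
$$
We also reprove their other theorem [6, Theorem 1.4]. It is not used in the proof of Theorem 1.

**Theorem 2 (local stability).** *Let $d\geq 1$, let $K\subset\mathcal A_d$ be compact, and let $U\subset\mathcal A_d$ be an open neighbourhood of $K$. There are $\eta,C>0$ with the following property. Suppose that $u:\mathbb R^2\to\mathbb S^2$ satisfies $\|\nabla(u-\Phi_{P_0}\circ F)\|_{2}<\eta$ for some $P_0\in K$ and some Möbius transformation $F$. Then $\deg u=d$, and for some $P\in U$,*
$$
\int|\nabla(u-\Phi_P\circ F)|^2\le C\,\delta(u).
$$

### Previous results

In degree $\pm1$, Bernand-Mantel, Muratov and Simon [2] proved $\operatorname{dist}^2\le C\delta$ with a universal constant. Topping [11] and Hirsch and Zemas [8] gave shorter proofs.

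The counterexample in [6] is perturbative. It uses the nondegeneracy of rational maps [5, 7], the existence and location of a nearest rational map, and two applications of the implicit function theorem. It also needs third-order asymptotics of a $10\times10$ Gram matrix.

Rupflin [9] proved the strongest known results. In every degree $d\geq2$ she constructed maps with $\delta\to0$ that stay a fixed distance from all rational maps. She glues a concentrated bubble to a base map at a point where their values disagree. She also proved the sharp estimate $\operatorname{dist}^2\le C\delta(1+|\log\delta|)$ for the distance to *collections* of rational maps, which we do not treat.

The proof of Theorem 2 in [6] rests on the nondegeneracy theorem, a uniform spectral gap and a nonlinear Poincaré inequality. Rupflin [9, Section 2] notes that it also follows from Topping's argument, which uses the harmonic map flow and a Łojasiewicz inequality.

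### What is new

The contribution is the proofs. Apart from the explicit, degree-independent constant $1/4$, Theorem 1 is due to Rupflin. The underlying mechanism, a mismatch between two bubbles spread over a long neck, is in [9] and, infinitesimally, in [6]. We simplify both halves of the argument.

* **Nothing is glued.** We rotate one rational map by an angle that depends on $|z|$. The Cauchy–Riemann error $Du$ is then a single explicit term, so there are no gluing errors to estimate.
* **The competing rational map is never analysed.** We need no nearest point, no information on zeros, poles or coefficients, no linearisation and no compactness. On the cylinder, the defect is $\frac12\int|Du|^2$, while the distance to any competitor controls $\left|\int Du\right|$. On a long cylinder the first quantity can be small while the second is not.

For Theorem 2 we follow the scheme of Bianchi and Egnell [3], applied to the first-order equation. Nondegeneracy then reduces to counting polynomials, and neither spectral theory nor a flow is needed.

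## 2. Two standard identities

Put $Du=u_x-u\times u_y$. If $\deg u\ge0$, expanding the square gives the identity of Belavin and Polyakov [1]:
$$
\delta(u)=\frac12\int|Du|^2 .\tag{1}
$$

The differential of $\mathcal S$ satisfies $\mathcal S(k)\times d\mathcal S_k(a)=d\mathcal S_k(-ia)$ and $|d\mathcal S_k(a)|=2|a|/(1+|k|^2)$ for $k,a\in\mathbb C$. Hence, for a smooth complex-valued function $k$,
$$
D(\mathcal S\circ k)=d\mathcal S_k(k_x+ik_y).\tag{2}
$$
So a rational map $\Phi$ of degree $d$ has $D\Phi=0$ and $\mathcal E(\Phi)=4\pi d$. It minimises the energy in its degree class, and therefore $-\Delta\Phi=|\nabla\Phi|^2\Phi$.

Let $u$ also have degree $d$, and put $w=u-\Phi$. Then $2\delta(u)=\int(|\nabla w|^2+2\nabla w:\nabla\Phi)$. Integrate by parts on $\widehat{\mathbb C}$ and use $2\Phi\cdot w=-|w|^2$. As in [6, 11], this gives
$$
\int|\nabla w|^2=2\delta(u)+\int|w|^2|\nabla\Phi|^2 .\tag{3}
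$$
By conformal invariance, these formulas hold in any holomorphic coordinate.

## 3. Proof of Theorem 1

Write $z=e^{t+i\theta}$. In this section, gradients and integrals are taken on the flat cylinder $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, and $Du=u_t-u\times u_\theta$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$.

**Step 1. A rational map with a long neck.** For $L>2$, let
$$
v=\mathcal S\big(e^{-L}(z+z^{-1})\big),\qquad B=\{L-1\le|t|\le L\}.
$$
For all large $L$,
$$
|v+e_3|<10^{-3}\ \text{ on }\{|t|\le L/2\},\qquad |\nabla v|>\tfrac34\ \text{ on }B,\qquad\int_{|t|\le L}|v_\theta|^2<8\pi .\tag{4}
$$
The first bound holds because $|e^{-L}(z+z^{-1})|\le2e^{-L/2}$ there and $\mathcal S(0)=-e_3$. On each component of $B$, one of the two terms $e^{-L}z^{\pm1}$ tends to $0$ in $C^1$ as $L\to\infty$. So on $B$ we have $|\nabla v|=\sqrt2/\cosh(L-|t|)+o(1)$, and $\sqrt2/\cosh1>0.9$. The last bound holds because $v$ is conformal, so that $\int|v_\theta|^2=\mathcal E(v)=8\pi$.

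The map $v$ has degree 2. If $d>2$, add $\kappa z^{d-1}$ to the argument of $\mathcal S$, with $\kappa>0$ so small that the strict inequalities (4) persist. Then $v$ is rational of degree $d$.

**Step 2. Rotate along the neck.** Choose a smooth function $\varphi$ with $\varphi(t)=0$ for $t\le-L/2$, $\varphi(t)=\pi$ for $t\ge L/2$, and $0\le\varphi'\le4/L$. Let $R(t)$ be the rotation through the angle $\varphi(t)$ about $e_1$, and set
$$
u(t,\theta)=R(t)\,v(t,\theta).
$$
Then $u$ is smooth on $\widehat{\mathbb C}$. Shrinking the angle to $0$ is a homotopy from $u$ to $v$, so $\deg u=d$. Rotations preserve cross products and $Dv=0$, so
$$
Du=R'(t)\,v .
$$
The matrix $R'$ has operator norm $\varphi'$. By (1),
$$
\delta(u)\le\pi\int_{\mathbb R}(\varphi')^2\,dt\le\frac{4\pi^2}{L},
$$
which is less than $\varepsilon$ for large $L$. On the other hand, $\int_{\mathbb R}R'(t)(-e_3)\,dt=2e_3$, so (4) gives
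$$
\Big|\int Du\Big|=\Big|4\pi e_3+\int R'\,(v+e_3)\Big|\ge4\pi-2\pi^2\cdot10^{-3}>12.5 .\tag{5}
$$

**Step 3. The distance controls $\int Du$.** Let $\Phi$ be any rational map of degree $d$. Put $w=u-\Phi$ and $X=\|\nabla w\|_2$. Since $D\Phi=0$,
$$
Du=Du-D\Phi=w_t-(u+\Phi)\times w_\theta-(u\times\Phi)_\theta .
$$
Multiply by $\chi(t)=\min\{1,(L-|t|)_+\}$, which equals $1$ on the support of $Du$, and integrate:
$$
\int Du=-\int_B\chi'\,w-\int\chi\,(u+\Phi)\times w_\theta .\tag{6}
$$

For the first term, (3) and $|w|\le2$ give
$$
\big\||w|\,|\nabla u|\big\|_2\le\big\||w|\,|\nabla\Phi|\big\|_2+2\|\nabla w\|_2\le3X .
$$
On $B$ we have $|\nabla u|=|\nabla v|>3/4$, so $\|w\|_{L^2(B)}\le4X$. As $B$ has area $4\pi$, the first term has norm at most $8\sqrt\pi\,X$.

For the second term we use a device familiar from neck estimates [10]. On each circle $\{t=\text{const}\}$, the function $w_\theta$ has mean zero, so we may subtract from $u+\Phi$ its mean over that circle. By the Cauchy–Schwarz and Wirtinger inequalities, the second term has norm at most
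$$
\|(u+\Phi)_\theta\|_{L^2(|t|\le L)}\,\|w_\theta\|_2\le\big(2\sqrt{8\pi}+X\big)X .
$$
Here we used $u+\Phi=2u-w$, $|u_\theta|=|v_\theta|$ and (4).

Since $8\sqrt\pi+2\sqrt{8\pi}<24.5$, (5) and (6) yield $12.5<24.5\,X+X^2$. Hence $X>1/2$. $\qquad\blacksquare$

**Remark.** The authors of [6] note that they lack an explanation of why their vector field works. By the formulas in their Section 5, it is the variation $2i\psi-r^{-2}z^2\psi$ of $\psi=z^2-2ir^2$. This equals $-r^{-2}\psi^2$, an infinitesimal Möbius transformation of the *target* that moves the neck value $\psi=\infty$. They apply it with opposite signs on the two bubbles. Their example is thus an infinitesimal analogue of Step 2.

## 4. Proof of Theorem 2

We use two elementary facts. First, $\Phi_P(z)$ is smooth in $(P,z)\in\mathcal A_d\times\widehat{\mathbb C}$. Second, for $P=(p,q)\in\mathcal A_d$, the linear map
$$
V_d\to\{\text{polynomials of degree}\le2d\},\qquad(a,b)\mapsto aq-bp,\tag{7}
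$$
has kernel $\mathbb CP$ and is onto. Indeed, if $aq=bp$, coprimality gives $(a,b)=c\,(p,q)$ for a polynomial $c$, and comparing degrees shows that $c$ is constant. The image therefore has dimension $2d+1$. In particular, $\Phi_Q=\Phi_P$ only if $Q$ is a multiple of $P$.

Below, $L^2$, $H^1$, $\|\cdot\|$ and $\perp$ refer to the round metric on $\widehat{\mathbb C}$, and $\|\cdot\|$ is the $L^2$ norm. We pass to subsequences freely.

By conformal invariance we may assume $F=\mathrm{id}$. Suppose the theorem is false, and let $u_n$ violate it with $\eta=1/n$ and $C=n$.

**Step 1. Comparison maps.** Since $K$ is compact, $\nabla u_n\to\nabla\Phi$ in $L^2$, where $\Phi=\Phi_P$ for some $P=(p,q)\in K$. By the Poincaré inequality, $u_n\to\Phi+c$ in $H^1$ and almost everywhere, for some $c\in\mathbb R^3$. As $|\Phi+c|=1$ and $\Phi$ is onto $\mathbb S^2$, we have $c=0$. Hence $\deg u_n\to d$, so $\deg u_n=d$ for large $n$.

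Fix a closed ball $N\subset U$ centred at $P$, and let $Q_n$ minimise $\|u_n-\Phi_Q\|$ over $Q\in N$. Then $\Phi_{Q_n}\to\Phi$ in $L^2$, so $Q_n\to\lambda P$ for some $\lambda\ne0$. Put $P_n=Q_n/\lambda$ and $\Phi_n=\Phi_{P_n}=\Phi_{Q_n}$. Then $P_n\to P$, so for large $n$ the pair $P_n$ is a minimiser in the interior of $N$.

**Step 2. Rescaling.** Let $\rho_n=\|u_n-\Phi_n\|$. The maps $\Phi_n$ are bounded in $C^1(\widehat{\mathbb C})$. By the choice of $u_n$ and (3),
$$
n\,\delta(u_n)<\int|\nabla(u_n-\Phi_n)|^2\le2\delta(u_n)+C_0\rho_n^2 ,
$$
with $C_0$ independent of $n$. Thus $\rho_n>0$, $\delta(u_n)/\rho_n^2\to0$, and $w_n=(u_n-\Phi_n)/\rho_n$ is bounded in $H^1$. By Rellich's theorem, $w_n\to w$ weakly in $H^1$ and strongly in $L^2$, with $\|w\|=1$.

We now pass to the limit in three relations. From $w_n\cdot(u_n+\Phi_n)=0$ we get $w\cdot\Phi=0$. Minimality gives $w_n\perp\partial_s\Phi_{P_n+sQ}|_{s=0}$, so
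$$
w\perp\partial_s\Phi_{P+sQ}\big|_{s=0}\quad\text{in }L^2,\qquad\text{for all }Q\in V_d .\tag{8}
$$
Finally, by (1),
$$
(w_n)_x-u_n\times(w_n)_y-w_n\times(\Phi_n)_y=\rho_n^{-1}Du_n\to0\quad\text{in }L^2(dx\,dy).
$$
Since $u_n\to\Phi$ strongly in $L^2$, the limit in the sense of distributions is
$$
w_x-\Phi\times w_y-w\times\Phi_y=0 .\tag{9}
$$

**Step 3. Solving (9).** Let $f=p/q$. Since $w\cdot\Phi=0$, on $\{q\ne0\}$ we can write $w=d\mathcal S_f(h)$ with a complex-valued $h\in H^1_{\rm loc}$.

The left side of (9) equals $d\mathcal S_f(h_x+ih_y)$. For smooth $h$, this follows by differentiating (2) along $k=f+sh$ at $s=0$, and it extends to $H^1_{\rm loc}$ by approximation. By Weyl's lemma, $h$ is holomorphic on $\{q\neq0\}$.

The function $g=q^2h$ satisfies $|g|=\frac12(|p|^2+|q|^2)\,|w|$. As $w\in L^2(\widehat{\mathbb C})$,
$$
\int_{\mathbb C}|g|^2(1+|z|)^{-4d-4}\,dx\,dy<\infty .
$$
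By Parseval's identity on circles, the Laurent series of $g$ at the zeros of $q$ have no negative powers, so $g$ is entire. For the same reason, its Taylor series has no powers beyond $z^{2d}$.

Since (7) is onto, $g=aq-bp$ for some $Q=(a,b)\in V_d$. This says that
$$
h=\partial_s\frac{p+sa}{q+sb}\Big|_{s=0},\qquad\text{that is,}\qquad w=\partial_s\Phi_{P+sQ}\big|_{s=0}.
$$
Now (8) gives $w=0$, contradicting $\|w\|=1$. $\qquad\blacksquare$

**Remark on normalisation.** The condition $P\in U$ is the assertion in [6] that the comparison map has coefficients near $K$. There, $p$ is normalised to be monic. If $\deg p=d$ on $K$, this normalisation is continuous near $K$, and Theorem 2 gives closeness of the monic pairs. Otherwise closeness must be understood up to a common factor, as it is here. For example, $\mathcal S((sz+1)/z)$ has zero defect and tends to $\mathcal S(1/z)$ as $s\to0$, but its monic pair $(z+1/s,\,z/s)$ diverges.
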